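# A pigeonhole proof of the Lipschitz equivalence theorem for simple augmented trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Lau and Luo proved that the hyperbolic boundary of a simple $N$-ary augmented tree is bi-Lipschitz equivalent to the homogeneous $N$-Cantor set. We give a short, self-contained proof. The pigeonhole principle lets us split types until none has more than $N$ children. The boundary is then a subset of the Cantor set, and a Hilbert-hotel shift fills its holes. The proof uses no matrix theory and no rearrangement lemma.

## 1. Introduction

Write $Y\simeq Z$ if there is a bi-Lipschitz bijection from $Y$ onto $Z$. Fix an integer $N\ge2$. (For $N=1$ the two boundaries below are single points.)

Let $(X,\mathcal E_v)$ be the tree with root $o$ in which every vertex has $N$ children, and let $|x|$ be the level of a vertex $x$. An *$N$-ary augmented tree* $(X,\mathcal E)$, in the sense of Kaimanovich [K], is obtained by adding *horizontal* edges to the *vertical* edges $\mathcal E_v$. Each horizontal edge joins two distinct vertices of the same level whose parents are equal or are joined by a horizontal edge.

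A *component* is a connected component $T$ of the graph on $X$ formed by the horizontal edges. Let $T_{\mathcal D}$ be the subgraph spanned by $T$ and all its descendants. Two components $T,T'$ have the same *type* if some isomorphism $T_{\mathcal D}\to T'_{\mathcal D}$ preserves each of the two kinds of edge. The augmented tree is *simple* if there are finitely many types.

With $d$ the graph distance and $a>0$ a fixed parameter, put
$$(x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big),\qquad \rho_a(x,y)=e^{-a(x|y)}\quad(x\ne y).$$
The *hyperbolic boundary* consists of the points added to $X$ by completion in $\rho_a$. They are represented by sequences $(x_n)$ with $(x_n|x_m)\to\infty$, and two sequences are identified when $(x_n|y_n)\to\infty$.

**Theorem 1** (Deng–Lau–Luo [DLL, Theorem 1.1]). *If $(X,\mathcal E)$ is a simple $N$-ary augmented tree, then $\partial(X,\mathcal E)\simeq\partial(X,\mathcal E_v)$.*

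For finite or infinite sequences $x,y$, let $x\wedge y$ be the length of their longest common prefix. Fix $0<r<1$, and give every set of infinite sequences the metric $r^{x\wedge y}$. Let
$$\Sigma=\{0,\dots,N-1\},\qquad C=\Sigma^{\mathbb N}.$$
For $r=e^{-a}$, the space $C$ is $\partial(X,\mathcal E_v)$. We first prove the following statement and then deduce Theorem 1.

**Theorem 2.** *Let $G$ be a finite directed graph, with loops and multiple edges allowed, and let $t(e)$ be the terminal vertex of an edge $e$. Suppose the vertices carry positive integer weights $u(v)$ such that*
$$\sum_{e\text{ leaving }v}u(t(e))=N\,u(v)\qquad\text{for every }v. \tag{1}$$
*Then for every $v$, the set $P_v$ of infinite edge paths starting at $v$ satisfies $P_v\simeq C$.*

### Previous proofs

The subject grew out of the solution of the $\{1,3,5\}$–$\{1,4,5\}$ problem by Rao, Ruan and Xi [RRX]. Luo and Lau [LL] proved Theorem 1 when the incidence matrix of the types is primitive. I know of two routes to the general case.

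* Deng, Lau and Luo [DLL] use a rearrangement lemma of Deng and He [DH] and the near-isometry construction of [LL]. They add quasi-rearrangeable matrices and an induction over the primitive blocks of a power of the incidence matrix.
* Xi and Xiong [XX1, Theorem 1] had earlier proved Theorem 2, in the language of dust-like graph-directed sets. They use a partition lemma derived from the Frobenius coin problem, Perron–Frobenius theory, the cyclic decomposition of irreducible matrices, and an induction over strongly connected components.

Both routes divide the distant descendants of a type into groups of exactly prescribed weight. Both use primitivity to do so, and therefore need a further argument for reducible matrices.

### What is new

The contribution is the proof. It never forms groups of prescribed weight. It only splits off some group whose weight is divisible by $N$, and this is possible whenever a vertex has more than $N$ outgoing edges. We show that when no such vertex remains, the path space already satisfies a simple geometric criterion (Lemma 4), whether or not $G$ is strongly connected. Primitivity, periods, greatest common divisors and block decompositions never arise.

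Several ideas are borrowed. State splitting is due to Williams [W]. Choosing the splitting by the pigeonhole principle comes from Marcus [M] and Adler, Coppersmith and Hassner [ACH], in symbolic dynamics and coding theory; I have not seen it applied to the present problem. Lemma 3 goes back to Cooper and Pignataro [CP], and its proof uses the shift of [DLL, Proposition 2.8]. The gluing in Lemma 4 is in the spirit of the "dense islands" of [XX2, Section 6]. The quotient tree in Section 4 is that of [DLL, Proposition 2.3]. Everything we use is proved below.

## 2. Two lemmas on the Cantor set

A bijection $f$ between sets of infinite sequences has *distortion at most $D$* if
$$\big|\,(f(x)\wedge f(y))-(x\wedge y)\,\big|\le D\qquad\text{for all }x\ne y.$$
It is bi-Lipschitz exactly when it has bounded distortion. For a word $p$ of length $|p|$, let $[p]\subset C$ be the cylinder of sequences beginning with $p$. Clearly $[p]\simeq C$.

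**Lemma 3.** *If a metric space $Y$ is a disjoint union of $n\ge1$ subsets, each bi-Lipschitz equivalent to $C$, then $Y\simeq C$.*

*Proof.* Disjoint compact sets are a positive distance apart, so bi-Lipschitz bijections between the pieces of two finite partitions into compact sets combine to a bi-Lipschitz bijection. By induction on $n$, it therefore suffices to partition $C$ into two sets equivalent to $C$.

List the words $0^ji$, with $j\ge0$ and $i\in\Sigma\setminus\{0\}$, in order of nondecreasing length as $p_0,p_1,\dots$. Their cylinders partition $C\setminus\{0^\infty\}$. The map
$$0^\infty\mapsto0^\infty,\qquad p_sx\mapsto p_{s+1}x$$
is a bijection from $C$ onto $C\setminus[p_0]$. We have $p_sx\wedge p_sy=|p_s|+(x\wedge y)$. We also have $p_sx\wedge z=|p_s|-1$ if $z=0^\infty$ or if $z\in[p_t]$ with $t>s$. Since $0\le|p_{s+1}|-|p_s|\le1$, the map has distortion at most $1$. Thus $[p_0]$ and $C\setminus[p_0]$ form the required partition. ∎

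**Lemma 4.** *Let $K\subset C$ be nonempty and closed, and let $k\ge1$. Suppose that every cylinder $[p]$ meeting $K$ contains a cylinder $[pq]\subset K$ with $|q|=k$. Then $K\simeq C$.*

*Proof.* Reading sequences in blocks of $k$ letters replaces $\Sigma$ by $\Sigma^k$ and $x\wedge y$ by $\lfloor (x\wedge y)/k\rfloor$. This does not change which maps have bounded distortion, so we may assume $k=1$. We may also assume $K\neq C$.

Call a word $p$ *mixed* if $[p]$ meets both $K$ and $C\setminus K$. The empty word is mixed, and so is every prefix of a mixed word. For $x\in C$, let $m(x)$ be the longest mixed prefix of $x$. If all prefixes are mixed, put $m(x)=x$; in that case $x\in K$, because $K$ is closed. We claim that
$$m(x)\ne m(y)\quad\Longrightarrow\quad x\wedge y=m(x)\wedge m(y). \tag{2}$$
Indeed, let $p$ be the longest common prefix of $x$ and $y$. If $p$ were not mixed, both $m(x)$ and $m(y)$ would equal the longest mixed prefix of $p$. So $p$ is mixed, and hence is a prefix of both $m(x)$ and $m(y)$. This proves (2).

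For a mixed word $p$, the set $H_p=\{x\in C:m(x)=p\}$ is the union of the cylinders $[pi]$, $i\in\Sigma$, that lie in $K$ or miss $K$. By hypothesis, at least one lies in $K$. After the prefix $p$ is deleted, $H_p\cap K$ and $H_p$ are therefore both of the form $\bigcup_{i\in I}[i]$ with $\emptyset\ne I\subset\Sigma$. There are finitely many sets of this form, and by Lemma 3 they are all equivalent. Hence there are bijections
$$f_p:H_p\cap K\to H_p$$
of distortion at most $D$, with $D$ independent of $p$.

The maps $f_p$, together with the identity on $\{x:m(x)=x\}$, form a bijection $f:K\to C$ with $m\circ f=m$. Let $x\ne y$ lie in $K$. If $m(x)=m(y)$, they lie in the same $H_p$, and $f$ changes $x\wedge y$ by at most $D$. Otherwise $f(x)\wedge f(y)=x\wedge y$, by (2). ∎

## 3. Proof of Theorem 2

We use strong induction on the nonnegative integer $\sum_v(u(v)-1)$. Call $u(t(e))$ the *weight* of the edge $e$.

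**Case 1: some vertex $v$ has more than $N$ outgoing edges.**

Choose $N$ of these edges and order them. Two of the $N+1$ partial sums of their weights, counting the empty sum, are congruent modulo $N$. So some nonempty proper subset $E_1$ of the edges leaving $v$ has total weight $Nu_1$, with $u_1$ a positive integer. By (1), the set $E_2$ of remaining edges leaving $v$ has total weight $Nu_2$, where $u_2=u(v)-u_1$ is also a positive integer.

Form a graph $G'$ in two steps.

1. Replace $v$ by vertices $v_1,v_2$ of weights $u_1,u_2$, and let the edges of $E_i$ start at $v_i$.
2. Replace every edge that ended at $v$, including former loops, by two copies, one ending at $v_1$ and one at $v_2$.

The two copies together weigh as much as the original edge, so $G'$ satisfies (1). The sum $\sum(u-1)$ has dropped by one. By induction, all the path spaces $P'_w$ of $G'$ are equivalent to $C$.

Every infinite path $e_1e_2\cdots$ in $G$ has exactly one lift $e_1'e_2'\cdots$ to $G'$: when $e_n$ ends at $v$, we must take the copy ending at $v_i$, where $e_{n+1}\in E_i$. Every infinite path in $G'$ is such a lift. The edge $e_n'$ determines $e_n$ and is determined by $e_ne_{n+1}$, so lifting has distortion at most $1$. Therefore
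$$P_w\simeq P'_w\simeq C\quad(w\ne v),\qquad P_v\simeq P'_{v_1}\sqcup P'_{v_2}\simeq C,$$
where the last step is Lemma 3.

**Case 2: every vertex has at most $N$ outgoing edges.**

Label the edges leaving each vertex by distinct letters of $\Sigma$. Reading labels identifies $P_v$ isometrically with a closed set $K_v\subset C$. This set is nonempty, since by (1) every vertex has an outgoing edge.

We claim that from every vertex $w$ one can reach a vertex $z$ with $K_z=C$. Among the vertices reachable from $w$, including $w$, choose $z$ of largest weight. Equation (1) writes $Nu(z)$ as a sum of at most $N$ terms, each at most $u(z)$. So $z$ has exactly $N$ outgoing edges, and they all end at vertices of the same largest weight. The same argument applies to those vertices, and so on. Hence $K_z=C$.

Let $k$ be the number of vertices of $G$. If $[p]$ meets $K_v$, then $p$ labels a path from $v$ to some vertex $w$. By the claim, this path can be continued by at most $k$ edges to a vertex $z$ with $K_z=C$. Thus $[pq]\subset K_v$ for some word $q$ with $|q|\le k$, which we may lengthen so that $|q|=k$. Lemma 4 gives $P_v\simeq K_v\simeq C$. ∎

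## 4. Proof of Theorem 1

Take $r=e^{-a}$. It remains to identify $\partial(X,\mathcal E)$ with a path space as in Theorem 2.

**The graph of types.** By the condition on horizontal edges, the parents of the vertices of a component all lie in one component. So the components form a tree $Q$ with root $\{o\}$. The children of $T$ in $Q$ partition the $N\cdot\#T$ children of the vertices of $T$. Hence
$$\sum_{T'\text{ child of }T}\#T'=N\cdot\#T. \tag{3}$$

The vertices of $T$ are exactly those of vertical degree $N$ in $T_{\mathcal D}$. An isomorphism showing that two components have the same type therefore maps one component onto the other, and matches their children in $Q$ type by type. So $\#T$, and the number of children of $T$ of each type, depend only on the type of $T$.

Let $G$ have the types as vertices. Give the type of $T$ the weight $\#T$, and one outgoing edge for each child of $T$, ending at the type of that child. The graph $G$ is finite, and (3) is (1). For every component, match its children with the corresponding edges of $G$. This identifies the rays of $Q$ from the root with $P_{v_0}$, where $v_0$ is the type of $\{o\}$. Two distinct rays $\xi,\eta$ have their last common vertex at level $\xi\wedge\eta$.

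**The boundary.** Let $M$ be the largest size of a component. For $x,y\in X$, let $\ell(x,y)$ be the level of the last common ancestor in $Q$ of their components. Then
$$|x|+|y|-2\ell(x,y)\le d(x,y)\le |x|+|y|-2\ell(x,y)+M.$$
The left side is the distance in $Q$, and the projection $X\to Q$ does not increase distances. For the right side, move vertically from $x$ to level $\ell(x,y)$, cross the common component, and move vertically to $y$. Consequently
$$\ell(x,y)-M/2\le(x|y)\le\ell(x,y). \tag{4}$$
Since $\ell(x,y)\ge\min\{\ell(x,z),\ell(z,y)\}$, this shows in particular that $(X,\mathcal E)$ is hyperbolic.

By (4), a sequence in $X$ represents a boundary point exactly when its components converge to a ray of $Q$. Two such sequences represent the same point exactly when they give the same ray. Every ray occurs, as one sees by choosing a vertex in each of its components. So $\partial(X,\mathcal E)$ is in bijection with $P_{v_0}$.

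If $(x_n)$ and $(y_n)$ give distinct rays $\xi$ and $\eta$, then $\ell(x_n,y_n)=\xi\wedge\eta$ for large $n$. Hence (4) gives
$$r^{\xi\wedge\eta}\le\rho_a(\xi,\eta)\le r^{-M/2}\,r^{\xi\wedge\eta}.$$
By Theorem 2,
$$\partial(X,\mathcal E)\simeq P_{v_0}\simeq C=\partial(X,\mathcal E_v).\qquad∎$$

## 5. The application to self-similar sets

For completeness we also derive the application made in [DLL, Theorem 1.2].

Let $S_i$, $i\in\Sigma$, be similitudes of $\mathbb R^d$ of common ratio $r$, with attractor $K$. Write $S_p$ for the composition along a word $p$. Let $J$ be a nonempty compact set with $S_i(J)\subset J$ for all $i$, for example $J=K$. Then $K\subset J$. Joining distinct words $p,q$ of equal length whenever $S_p(J)\cap S_q(J)\ne\emptyset$ defines an $N$-ary augmented tree.

We use the separation condition (H) in the following form: for some $c>0$,
$$\operatorname{dist}(S_p(K),S_q(K))\ge cr^n\quad\text{whenever }p,q\in\Sigma^n\text{ are distinct and not joined.} \tag{H}$$
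This follows from condition (H) of [LL, DLL], imposed either on $K$ or on the set $J$ that defines the edges.

**Corollary 5.** *If this augmented tree is simple and (H) holds, then $K\simeq C$.*

*Proof.* For a component $T$ of level $n$, put $K_T=\bigcup_{p\in T}S_p(K)$. This compact set is the union of the sets $K_{T'}$ over the children $T'$ of $T$. Its diameter is at most $Mr^n\operatorname{diam}J$. By (H), distinct components of level $n$ give sets at distance at least $cr^n$.

Sending a ray $(T_n)$ of $Q$ to the single point of $\bigcap_nK_{T_n}$ therefore defines a surjection $\Phi:P_{v_0}\to K$ with
$$cr\cdot r^{\xi\wedge\eta}\le|\Phi(\xi)-\Phi(\eta)|\le M\operatorname{diam}(J)\,r^{\xi\wedge\eta}.$$
Thus $K\simeq P_{v_0}\simeq C$, by Theorem 2. ∎

**Example.** The non-primitive example [DLL, Example 5.1] has $N=3$, weights $(1,2)$ and incidence matrix $\left(\begin{smallmatrix}1&1\\0&3\end{smallmatrix}\right)$. No splitting is needed. Case 2 identifies the boundary with the set of ternary sequences whose first nonzero letter, if there is one, is $1$. The map of Lemma 4 fixes $0^\infty$ and sends each $[0^j1]$ onto $[0^j1]\cup[0^j2]$.

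## References

[ACH] R. L. Adler, D. Coppersmith and M. Hassner, *Algorithms for sliding block codes*, IEEE Trans. Inform. Theory 29 (1983), 5–22.

[CP] D. Cooper and T. Pignataro, *On the shape of Cantor sets*, J. Differential Geom. 28 (1988), 203–221.

[DH] G.-T. Deng and X.-G. He, *Lipschitz equivalence of fractal sets in $\mathbb R$*, Sci. China Math. 55 (2012), 2095–2107.

[DLL] G.-T. Deng, K.-S. Lau and J. J. Luo, *Lipschitz equivalence of self-similar sets and hyperbolic boundaries II*, J. Fractal Geom. 2 (2015), 53–79. Numbering follows arXiv:1403.3489.

[K] V. A. Kaimanovich, *Random walks on Sierpiński graphs: hyperbolicity and stochastic homogenization*, in: Fractals in Graz 2001, Birkhäuser, 2003, 145–183.

[LL] J. J. Luo and K.-S. Lau, *Lipschitz equivalence of self-similar sets and hyperbolic boundaries*, Adv. Math. 235 (2013), 555–579; arXiv:1205.3563.

[M] B. Marcus, *Factors and extensions of full shifts*, Monatsh. Math. 88 (1979), 239–247.

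[RRX] H. Rao, H.-J. Ruan and L.-F. Xi, *Lipschitz equivalence of self-similar sets*, C. R. Math. Acad. Sci. Paris 342 (2006), 191–196.

[W] R. F. Williams, *Classification of subshifts of finite type*, Ann. of Math. 98 (1973), 120–153.

[XX1] L.-F. Xi and Y. Xiong, *Rigidity theorem of graph-directed fractals*, arXiv:1308.3143.

[XX2] L.-F. Xi and Y. Xiong, *Lipschitz equivalence class, ideal class and the Gauss class number problem*, arXiv:1304.0103.
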